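\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\iM}[1]{\int_M{#1}\,d\mu}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{$\bullet$ \emph{#1.}}}
\numberwithin{equation}{section}

\begin{document}

\title[Complete logarithmic Sobolev inequalities on the sphere]{Complete logarithmic Sobolev inequalities on the sphere: optimal constants and stability}
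\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the modified logarithmic Sobolev inequality on the sphere, including the circle, holds for matrix-valued functions of any size with the optimal constant of the scalar case. The proof combines a \emph{carr\'e du champ} computation, a resolvent decomposition and a spectral estimate. It also gives an explicit stability estimate in dimension two or more, the dimensional Bakry--\'Emery theorem for matrix-valued functions, and the exact rate of entropy decay for every Lindblad equation generated by a single Hermitian jump operator.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{Sec:Intro}

A logarithmic Sobolev inequality measures how fast a diffusion destroys information. If the information is stored in a quantum system, densities take their values in positive matrices, and one needs a constant which does not depend on the size of these matrices. The inequality is then called \emph{complete}. Complete inequalities were introduced by Gao, Junge and LaRacuente in~\cite{GJL}, because they tensorize and can be transferred to quantum Markov semigroups. They are known to hold on all compact manifolds. To our knowledge, however, the optimal constant has remained unknown for every sphere, and in particular for the circle. We determine it here, by adapting the method used by Brigati, Dolbeault and Simonov in~\cite{BDS} for the stability of the scalar inequality.

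\medskip Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, with a probability measure $d\mu=e^{-W}d\mathrm{vol}$, where $W$ is smooth. On the unit sphere $\S^d$ we always take the uniform measure. Let $\mathcal P_n$ be the cone of positive definite Hermitian matrices of size~$n$. The \emph{entropy} and the \emph{Fisher information} of a smooth function $\rho:M\to\mathcal P_n$, with average $\bar\rho:=\iM\rho$, are
\[
\E[\rho]:=\iM{\tr(\rho\log\rho)}-\tr(\bar\rho\log\bar\rho)\quad\mbox{and}\quad\I[\rho]:=\iM{\tr(\nabla\rho\cdot\nabla\log\rho)}\,.
\]
We denote by $\alpha_c(M)$ the largest $\alpha$ for which the \emph{complete modified logarithmic Sobolev inequality}
\begin{equation}\label{CLS}\tag{CLS}
\I[\rho]\ge2\,\alpha\,\E[\rho]\quad\forall\,\rho\in C^\infty(M,\mathcal P_n)\,,\quad\forall\,n\ge1
\end{equation}
holds. Let $\lambda_1$ be the first positive eigenvalue of $-\LL$, where $\LL:=\Delta-\nabla W\cdot\nabla$. Scalar test functions $1+\varepsilon\,\varphi$, with $-\LL\varphi=\lambda_1\varphi$ and $\varepsilon\to0$, show that $\alpha_c(M)\le\lambda_1$. On the sphere, the known curvature criterion gives $d-1\le\alpha_c(\S^d)\le d$. Our main result closes this gap.
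%---------------------------------------------------------------------
\begin{theorem}\label{Thm:sphere} For any $d\ge1$, we have $\alpha_c(\S^d)=d$. That is,
\[
\I[\rho]\ge2\,d\,\E[\rho]\quad\forall\,\rho\in C^\infty(\S^d,\mathcal P_n)\,,\quad\forall\,n\ge1\,.
\]
Equality holds only if $\rho$ is constant.
\end{theorem}
%---------------------------------------------------------------------
\noindent If $\tr\bar\rho=1$, then $\E[\rho]$ is the Holevo information of an ensemble of quantum states labelled by the points of the sphere. Theorem~\ref{Thm:sphere} says that Brownian noise on the label, applied for a time $t$, multiplies this information by at most $e^{-2dt}$, exactly as for classical states. The result does not follow from the scalar inequality applied to the eigenvalues of $\rho$, since these can be constant while $\E[\rho]>0$.

If $d\ge2$, the deficit has an explicit lower bound which is also independent of $n$.
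%---------------------------------------------------------------------
\begin{theorem}\label{Thm:stability} Let $d\ge2$ and $\delta_d:=\frac{4d-1}{3\,(d+1)\,(d+2)}$. For any $n\ge1$ and any $\rho\in C^\infty(\S^d,\mathcal P_n)$ with $\tr\bar\rho=1$, we have
\[
\I[\rho]-2\,d\,\E[\rho]\ge d\,\delta_d\,\E[\rho]^2\ge\frac{d\,\delta_d}4\left(\int_{\S^d}\|\rho-\bar\rho\|_1\,d\mu\right)^4,
\]
where $\|\cdot\|_1$ is the trace norm.
\end{theorem}
%---------------------------------------------------------------------
\noindent The exponent $4$ cannot be lowered, even if $n=1$: for $\rho$ proportional to $(1+\varepsilon\,x\cdot\nu)^2$ with $\nu\in\S^d$, the deficit is $O(\varepsilon^4)$. See~\cite{BDS,Frank}.

\medskip We also consider general manifolds. Let $\Ric_W:=\Ric+\mathrm{Hess}\,W$. Given $\kappa\in\R$ and $N\in[d,\infty)$, the \emph{curvature-dimension condition} reads
\begin{equation}\label{CD}\tag{CD}
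\Ric_W-\frac{\nabla W\otimes\nabla W}{N-d}\ge\kappa\,g\,.
\end{equation}
If $N=d$, it is understood that $W$ is constant and that all terms with denominator $N-d$ are omitted.
%---------------------------------------------------------------------
\begin{theorem}\label{Thm:CD} Under condition~\eqref{CD}, we have
\begin{equation}\label{Ineq:gap}
\lambda_1\ge\alpha_c(M)\ge\lambda_1-\sqrt{\frac N{N+2}}\,\Big(\frac{N-1}N\,\lambda_1-\kappa\Big)\,.
\end{equation}
If $\kappa>0$ and $N>1$, then $\alpha_c(M)\ge\alpha:=\frac{N\kappa}{N-1}$. More precisely, for any $n\ge1$ and any $\rho\in C^\infty(M,\mathcal P_n)$ with $\tr\bar\rho=1$,
\begin{equation}\label{Ineq:improved}
\I[\rho]\ge\frac{2\,\alpha}{\delta_N}\,\Big(e^{\delta_N\E[\rho]}-1\Big)\,,\quad\mbox{where}\quad\delta_N:=\frac{4N-1}{3\,(N+1)\,(N+2)}\,.
\end{equation}
\end{theorem}
%---------------------------------------------------------------------
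\noindent Thus the constant $N\kappa/(N-1)$ of Bakry and \'Emery remains valid for matrix-valued functions.

The method also applies to quantum dynamics. Let $\mathrm D(\rho\,\|\,\sigma):=\tr\rho\,(\log\rho-\log\sigma)$. Let $J$ be a Hermitian matrix with at least two distinct eigenvalues, and let $P_a$ be its spectral projections. We set $\mathsf E\rho:=\sum_aP_a\,\rho\,P_a$, and denote by $\lambda$ the minimum of $(a-b)^2$ over pairs of distinct eigenvalues of $J$.
%---------------------------------------------------------------------
\begin{theorem}\label{Thm:dephasing} For any density matrix $\rho$, the solution of $\frac d{dt}\rho_t=-\,[J,[J,\rho_t]]$ with $\rho_0=\rho$ satisfies
\[
\mathrm D(\rho_t\,\|\,\mathsf E\rho)\le e^{-2\lambda t}\,\mathrm D(\rho\,\|\,\mathsf E\rho)\quad\forall\,t\ge0\,,
\]
and the rate $2\lambda$ is optimal.
\end{theorem}
%---------------------------------------------------------------------
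\noindent Replacing $J$ by $J\otimes\mathrm{Id}$ does not change $\lambda$. The complete constant of this semigroup is therefore equal to its spectral gap, whatever $J$ is.

\medskip Here is how these results relate to earlier work. The optimal scalar inequality is due to Weissler~\cite{Weissler} and Rothaus~\cite{Rothaus80} on the circle, and to Mueller and Weissler~\cite{MW} on the sphere. The constant $N\kappa/(N-1)$ comes from~\cite{BE}. Scalar estimates which combine curvature and $\lambda_1$ were obtained in~\cite{Rothaus86,DS}. That of~\cite{Rothaus86} puts a larger weight on $\lambda_1$ than~\eqref{Ineq:gap} does if $d\ge2$. For $n=1$ on the sphere, inequality~\eqref{Ineq:improved} holds with the larger exponent $\frac{4d-1}{2\,(d+2)^2}$: see~\cite[Section~3]{BDS} and~\cite{Demange,DEKL}. Our exponent $\delta_d$ is at least two thirds of this value.

Entropies of matrix-valued functions were studied in~\cite{CT,CHT}. Li, Junge and LaRacuente proved in~\cite{LJL} that $\Ric_W\ge\kappa\,g$ implies $\alpha_c(M)\ge\kappa$, in line with the work of Carlen and Maas~\cite{CM}. This gives $d-1$ on $\S^d$ and nothing on the circle. Brannan, Gao and Junge~\cite{BGJ} showed that $\alpha_c(M)>0$ for every closed manifold, with a non-sharp bound for the circle. The mixing-time criterion of~\cite{GJLL} gives a value close to $1/6$ in that case, while the true value is $1$. For symmetric quantum Markov semigroups, the general comparisons between the complete constant and the spectral gap in~\cite{GR,GJLL} lose a factor which depends on the dimension. Noncommutative curvature-dimension conditions are studied in~\cite{WZ23}. Optimal complete constants are known in some other settings, such as word-length semigroups on free groups~\cite{WZ21} and Gaussian quantum semigroups~\cite{CM,LWW}.

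Our strategy is taken from~\cite[Section~3 and Appendix~B]{BDS}, which builds on~\cite{BE,BV,Demange,DEKL}. There, two integral identities turn the derivative of the Fisher information into a quadratic form in two trace-free tensors. This accounts for the gain from $d-1$ to $d$, and leaves a quartic remainder which yields stability. The computation is made on $F=\sqrt\rho$. This is not possible for matrices, for which the inequality written in terms of $|\nabla F|^2$ is false~\cite{BR,GJLL}. We use three substitutes.
\begin{enumerate}
\item The entropy is a superposition of the functionals $-\log\det(\rho+s)$, $s\ge0$. For each of them, both identities have exact noncommutative versions.
\item Each of these functionals is invariant under congruences of $\rho+s$. This allows us to impose an orthogonality constraint on $\log(\rho+s)$ and to use the spectral gap.
\item After integration in $s$, the trace-free quadratic form is controlled by a convexity theorem of Lieb. This costs a commutator term, which is compensated by the curvature of $\mathcal P_n$.
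\end{enumerate}
We do not decide whether the complete and scalar constants agree on every manifold, and we obtain no remainder term on the circle.

\medskip Section~\ref{Sec:Spectral} contains the resolvent decomposition and the spectral estimate, which are enough for the circle. The \emph{carr\'e du champ} estimates are established in Section~\ref{Sec:Carre}. The main results are proved in Section~\ref{Sec:Proofs}, where Theorem~\ref{Thm:dephasing} is extended to several jump operators. Appendix~\ref{App:Consequences} gives some consequences, and Appendix~\ref{App:Identities} contains the proof of the integral identities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A spectral estimate under an orthogonality constraint}\label{Sec:Spectral}

\subsection{Resolvent decomposition}

Fix $\rho\in C^\infty(M,\mathcal P_n)$ and $s\ge0$, and let $R:=(\rho+s)^{-1}$. For Hermitian matrices $U$ and $V$, we define
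\begin{gather*}
\scal UV:=\tr(URVR)\,,\quad|U|^2:=\scal UU\,,\\
U\circ V:=\frac12\,(URV+VRU)\,,\quad U\times V:=\frac1{2\,\mathrm i}\,(URV-VRU)\,.
\end{gather*}
These operations depend on $s$ and on the point of $M$. The map $U\mapsto R^{1/2}UR^{1/2}$ reduces them to the case $R=\mathrm{Id}$. In particular, $\scal\cdot\cdot$ is a real scalar product, and $\scal{U_1\circ U_2}{U_3}$ is symmetric in its three arguments.

In a local orthonormal frame, let $X_j:=\partial_j\rho$, let $H_{jk}$ be the Hessian of $\rho$, and let
\[
Q_{jk}:=X_j\circ X_k\,,\quad C_{jk}:=X_j\times X_k\,,\quad B:=H-Q\,,\quad q:=\sum_jQ_{jj}\,,\quad\tau:=\LL\rho-q\,.
\]
The tensors $H$, $Q$ and $B$ are symmetric, and $C$ is antisymmetric. Norms and scalar products of tensors include a sum over the indices. If $R=\mathrm{Id}$, then $X_jX_k=Q_{jk}+\mathrm i\,C_{jk}$, so that $|Q_{jk}|^2+|C_{jk}|^2=\tr(X_j^2X_k^2)$. Summing over $j$ and $k$, we obtain in all cases
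\begin{equation}\label{Id:QC}
|Q|^2+|C|^2=|q|^2\,.
\end{equation}

The inverse of the logarithmic mean,
\[
\Lambda(x,y):=\frac{\log x-\log y}{x-y}=\int_0^\infty\frac{ds}{(x+s)\,(y+s)}\,,
\]
satisfies the classical bounds
\begin{equation}\label{Means}
\frac2{x+y}\le\Lambda(x,y)\le\frac1{\sqrt{x\,y}}\,.
\end{equation}
We write $\iint$ for the integral over $M\times(0,\infty)$ with respect to $d\mu\,ds$. Every integrand to which it is applied below is $O(s^{-2})$ as $s\to\infty$, uniformly on $M$. Since $\partial_j\log\rho=\int_0^\infty RX_jR\,ds$ and $x\log x-x+1=\int_0^\infty\big(\frac{x-1}{1+s}-\log\frac{x+s}{1+s}\big)\,ds$, we have
\begin{equation}\label{Resolvent}
\I[\rho]=\iint|X|^2\,,\quad\E[\rho]=\int_0^\infty\Big(\log\det(\bar\rho+s)-\iM{\log\det(\rho+s)}\Big)\,ds\,.
\end{equation}

The heat flow $\rho_t:=e^{t\LL}\rho$ acts entry by entry. It preserves bounds of the form $c_1\le\rho\le c_2$, and $\rho_t\to\bar\rho$ in $C^\infty$ as $t\to\infty$. Hence
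\begin{equation}\label{Flow}
\frac d{dt}\E[\rho_t]=-\,\I[\rho_t]\quad\mbox{and}\quad\lim_{t\to\infty}\E[\rho_t]=\lim_{t\to\infty}\I[\rho_t]=0\,.
\end{equation}
Finally, we set $D_jU:=\partial_jU-X_j\circ U$ and $\Ric_W(X,X):=\sum_{j,k}(\Ric_W)_{jk}\,\scal{X_j}{X_k}$.
%---------------------------------------------------------------------
\begin{lemma}\label{Lem:identities} For any $s\ge0$ and any smooth function $U$ with Hermitian values, we have
\begin{align}
&\iM{\scal{DU}X}=-\iM{\scal U\tau}\,,\label{Id:parts}\\
&\iM{\scal\tau q}=-\,2\iM{\scal BQ}\,,\label{Id:first}\\
&\iM{|\tau|^2}=\iM{\Big(|B|^2+|C|^2+\Ric_W(X,X)\Big)}\,.\label{Id:second}
\end{align}
Moreover, along the heat flow,
\begin{equation}\label{Id:time}
\frac d{dt}\iM{|X|^2}=-\,2\iM{\Big(|\tau|^2+\scal\tau q\Big)}\,.
\end{equation}
\end{lemma}
%---------------------------------------------------------------------
\noindent The proof is given in Appendix~\ref{App:Identities}. Identities~\eqref{Id:first} and~\eqref{Id:second} replace the two identities of~\cite[Appendix~B.1]{BDS}. In geometric terms, $\tau$ is the tension field of the map $\rho+s$ with values in the symmetric space $\mathrm{GL}_n(\C)/\mathrm U(n)$, and~\eqref{Id:second} is the Bochner formula of Eells and Sampson~\cite{ES}.

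\subsection{The spectral estimate}

The next proof uses the Riemannian center of mass~\cite{Karcher}. This is a known way of extending Poincar\'e inequalities to targets of nonpositive curvature: see for instance~\cite{Gromov}.
%---------------------------------------------------------------------
\begin{lemma}\label{Lem:spectral} For any $s\ge0$, we have $\iM{|\tau|^2}\ge\lambda_1\iM{|X|^2}$.
\end{lemma}
%---------------------------------------------------------------------
\begin{proof} Let $\sigma:=\rho+s$. The functions $|X|^2$ and $|\tau|^2$ depend only on $\sigma$. They do not change if $\sigma$ is replaced by $\Gamma\sigma\Gamma^*$ for a constant $\Gamma\in\mathrm{GL}_n(\C)$.

\step{The constraint} Consider
\[
f(\Gamma):=\iM{\tr\big(\log(\Gamma\sigma\Gamma^*)\big)^2}\,.
\]
Since $c_1\,\Gamma\Gamma^*\le\Gamma\sigma\Gamma^*\le c_2\,\Gamma\Gamma^*$ for some $c_1,c_2>0$, the sublevel sets of $f$ are compact in $\mathrm{GL}_n(\C)$, and $f$ has a minimizer. After replacing $\sigma$ as above, we may assume that this minimizer is $\mathrm{Id}$. Let $w:=\log\sigma$. For any Hermitian $V$, the derivative of $f(e^{\varepsilon V/2})$ at $\varepsilon=0$ is $2\iM{\tr(Vw)}$. Hence $\iM w=0$. The Poincar\'e inequality, applied to each entry of $w$, gives
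\begin{equation}\label{Poincare}
\lambda_1\iM{\tr w^2}\le\sum_j\iM{\tr(\partial_jw)^2}\,.
\end{equation}

\step{Two pointwise bounds} At a given point, take an orthonormal basis of eigenvectors of $\sigma$, with eigenvalues $\sigma_a$. Then $|X|^2=\sum_{j,a,b}|(X_j)_{ab}|^2/(\sigma_a\,\sigma_b)$. Let $U:=\sigma\,w$, so that $|U|^2=\tr w^2$ and $X_j\circ U=\frac12\,(X_jw+wX_j)$. The derivative of a matrix function is given by divided differences, and we find
\[
(\partial_jw)_{ab}=\Lambda(\sigma_a,\sigma_b)\,(X_j)_{ab}\,,\quad(D_jU)_{ab}=\frac{\sigma_a+\sigma_b}2\,\Lambda(\sigma_a,\sigma_b)\,(X_j)_{ab}\,.
\]
By~\eqref{Means}, this implies $\sum_j\tr(\partial_jw)^2\le|X|^2\le\scal{DU}X$.

\step{Conclusion} Combining these bounds with~\eqref{Id:parts} and~\eqref{Poincare}, we obtain
\[
\Big(\iM{|X|^2}\Big)^2\le\Big(\iM{\scal U\tau}\Big)^2\le\iM{\tr w^2}\iM{|\tau|^2}\le\frac1{\lambda_1}\iM{|X|^2}\iM{|\tau|^2}\,.\qedhere
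\]
\end{proof}

\subsection{The case of the circle}\label{Sec:Circle}

On the circle, the inequality holds for each $s$ separately.
%---------------------------------------------------------------------
\begin{proposition}\label{Prop:circle} For any $n\ge1$ and any $\rho\in C^\infty(\S^1,\mathcal P_n)$, we have
\[
\log\det\bar\rho-\int_{\S^1}\log\det\rho\,d\mu\le\frac12\int_{\S^1}\tr\big(\rho^{-1}\rho'\big)^2\,d\mu\,.
\]
\end{proposition}
%---------------------------------------------------------------------
\begin{proof} We take $s=0$. In dimension one, $B=\tau$ and $Q=q$, so~\eqref{Id:first} means that $\int_{\S^1}\scal\tau q\,d\mu=0$. By~\eqref{Id:time} and Lemma~\ref{Lem:spectral} with $\lambda_1=1$, the quantity $y(t):=\int_{\S^1}|X|^2\,d\mu$ satisfies $y(t)\le e^{-2t}\,y(0)$ along the heat flow. Since $\frac d{dt}\int_{\S^1}\log\det\rho_t\,d\mu=y(t)$, an integration over $t\in(0,\infty)$ gives the result.
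\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sphere} for $d=1$] We apply Proposition~\ref{Prop:circle} to $\rho+s$ and integrate in $s$. By~\eqref{Resolvent}, this gives $\I[\rho]\ge2\,\E[\rho]$.

Assume that equality holds. Then $\rho+s$ is an equality case in Proposition~\ref{Prop:circle} for every $s\ge0$. Let $h:=\rho-\bar\rho$. Multiplying by $s^2$ and letting $s\to\infty$, we obtain $\int_{\S^1}\tr h^2\,d\mu=\int_{\S^1}\tr(h')^2\,d\mu$. Thus $h''=-h$ and $\rho_t=\bar\rho+e^{-t}h$. Equality also forces $y(t)=e^{-2t}\,y(0)$ for each $\rho+s$, so that $\E[\bar\rho+\varepsilon\,h]=\varepsilon^2\,\E[\rho]$ for $0<\varepsilon\le1$. By~\eqref{Resolvent}, the coefficient of $\varepsilon^4$ in the Taylor expansion of the left-hand side is $\frac14\iint\tr\big((\bar\rho+s)^{-1}h\big)^4$. It vanishes only if $h=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
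\section{Estimates by the \emph{carr\'e du champ} method}\label{Sec:Carre}

In this section we assume~\eqref{CD}. By~\eqref{Resolvent} and~\eqref{Id:time},
\begin{equation}\label{K}
\frac d{dt}\I[\rho_t]=-\,2\,\K[\rho_t]\,,\quad\mbox{where}\quad\K[\rho]:=\iint\Big(|\tau|^2+\scal\tau q\Big)\,.
\end{equation}
In general the term $\scal\tau q$ no longer integrates to zero, and we estimate it only after integration in $s$.

\subsection{A trace-free form of Lieb's convexity theorem}

By~\cite[Theorem~3]{Lieb}, the function
\begin{equation}\label{LiebFunction}
(\rho,U)\mapsto\int_0^\infty\tr\big(U\,(\rho+s)^{-1}\,U\,(\rho+s)^{-1}\big)\,ds
\end{equation}
is jointly convex in $\rho\in\mathcal P_n$ and $U$ Hermitian. We need the infinitesimal form of this fact.
%---------------------------------------------------------------------
\begin{lemma}\label{Lem:Lieb} Let $\rho\in\mathcal P_n$. If $U$, $V$ and $S$ are Hermitian matrices which do not depend on $s$, then
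\[
\int_0^\infty\Big(|S|^2-4\,\scal S{U\circ V}+3\,|U\circ V|^2+|U\times V|^2\Big)\,ds\ge0\,.
\]
\end{lemma}
%---------------------------------------------------------------------
\begin{proof} Evaluate~\eqref{LiebFunction} at $(\rho+\varepsilon V,U+\varepsilon S)$. By convexity, the coefficient of $\varepsilon^2$ is nonnegative. To compute its integrand at a given $s$, we may take $R=\mathrm{Id}$. Since
\[
(U+\varepsilon S)\,(1+\varepsilon V)^{-1}=U+\varepsilon\,(S-UV)+\varepsilon^2\,(UV^2-SV)+O(\varepsilon^3)\,,
\]
this integrand is
\[
\tr S^2-2\,\tr\big(S\,(UV+VU)\big)+\tr(UVUV)+2\,\tr(U^2V^2)\,.
\]
It remains to use $\tr(UVUV)=|U\circ V|^2-|U\times V|^2$ and $\tr(U^2V^2)=|U\circ V|^2+|U\times V|^2$.
\end{proof}

We introduce the trace-free tensors $H^0:=H-\frac1d\,(\Delta\rho)\,g$ and $Q^0:=Q-\frac1d\,q\,g$. To take the weight into account, we also set
\[
Z:=-\,\nabla W\cdot\nabla\rho\,,\quad Y:=\Delta\rho-\frac d{N-d}\,Z\,,\quad\omega:=\frac1d-\frac1N\,,\quad\beta:=\frac N{N+2}\,.
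\]
Note that $X$, $H^0$ and $Y$ do not depend on $s$. On the sphere, $N=d$ and $\omega=0$. All estimates will be expressed in terms of the four numbers
\begin{align*}
\mathsf h&:=\iint\big(|H^0|^2+\omega\,|Y|^2\big)\,,&\mathsf z&:=\iint\big(\scal{H^0}{Q^0}+\omega\,\scal Yq\big)\,,\\
\mathsf q&:=\iint\big(|Q^0|^2+\omega\,|q|^2\big)\,,&\mathsf c&:=\iint|C|^2\,.
\end{align*}
By~\eqref{Id:QC}, we have
\begin{equation}\label{Id:qc}
\mathsf q+\mathsf c=\frac{N-1}N\iint|q|^2\,.
\end{equation}
%---------------------------------------------------------------------
\begin{lemma}\label{Lem:tracefree} For any $\eta\in[0,1]$, we have
\[
\mathsf z^2\le\mathsf h\,\Big(\big(1-\frac\eta4\big)\,\mathsf q+\frac\eta{4\,\beta}\,\mathsf c\Big)\,.
\]
\end{lemma}
%---------------------------------------------------------------------
\begin{proof} For $\eta=0$ this is the Cauchy--Schwarz inequality. The right-hand side is affine in~$\eta$, so it is enough to consider $\eta=1$. Let us fix $r\in\R$ and a point of $M$.

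\step{Summation over a frame} We apply Lemma~\ref{Lem:Lieb} with $U=X_j$, $V=X_k$ and $S=r\,\big(H^0_{jk}+\frac1d\,Y\,g_{jk}\big)$, and sum over $j$ and $k$. With
\[
\mathcal A:=r^2\,|H^0|^2-4\,r\,\scal{H^0}{Q^0}+3\,|Q^0|^2\,,\quad\mathcal B:=r^2\,|Y|^2-4\,r\,\scal Yq+3\,|q|^2\,,
\]
the result is
\begin{equation}\label{Lieb1}
\int_0^\infty\Big(\mathcal A+\frac1d\,\mathcal B+|C|^2\Big)\,ds\ge0\,.
\end{equation}

\step{Average over orthogonal directions} Let $d\ge2$ and let $(e,f)$ be a uniformly distributed pair of orthonormal tangent vectors. If $T$ is a real symmetric trace-free tensor, averaging first over $f\perp e$ gives
\[
\mathbb E\,T(e,f)^2=\frac{\mathbb E\big(|Te|^2-T(e,e)^2\big)}{d-1}=\frac{|T|^2}{d-1}\,\Big(\frac1d-\frac2{d\,(d+2)}\Big)=\frac{|T|^2}{(d-1)\,(d+2)}\,.
\]
If $T$ is antisymmetric, the same computation gives $\mathbb E\,T(e,f)^2=|T|^2/\big(d\,(d-1)\big)$. Both formulae extend to scalar products of tensors with values in a Euclidean space, by polarization and summation over components.

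We apply Lemma~\ref{Lem:Lieb} with $U=X(e)$, $V=X(f)$ and $S=r\,H^0(e,f)$. Since $e\perp f$, we have $U\circ V=Q^0(e,f)$, while $U\times V=C(e,f)$. Averaging and multiplying by $(d-1)\,(d+2)$, we obtain
\begin{equation}\label{Lieb2}
\int_0^\infty\Big(\mathcal A+\frac{d+2}d\,|C|^2\Big)\,ds\ge0\,.
\end{equation}
This also holds if $d=1$, because $H^0$, $Q^0$ and $C$ then vanish.

\step{Combination} We multiply~\eqref{Lieb1} by $1-d/N$ and~\eqref{Lieb2} by $d/N$, add the two inequalities and integrate on $M$. This gives
\[
r^2\,\mathsf h-4\,r\,\mathsf z+3\,\mathsf q+\frac{\mathsf c}\beta\ge0\quad\forall\,r\in\R\,.
\]
Hence $4\,\mathsf z^2\le\mathsf h\,(3\,\mathsf q+\mathsf c/\beta)$, which is the claim for $\eta=1$.
\end{proof}

\subsection{Decay of the Fisher information}

We can now estimate the right-hand side of~\eqref{K}.
%---------------------------------------------------------------------
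\begin{proposition}\label{Prop:K} Under condition~\eqref{CD}, any $\rho\in C^\infty(M,\mathcal P_n)$ satisfies
\begin{equation}\label{K1}
\K[\rho]\ge\Big(\lambda_1-\sqrt\beta\,\big(\tfrac{N-1}N\,\lambda_1-\kappa\big)\Big)\,\I[\rho]\,.
\end{equation}
If $N>1$, it also satisfies
\begin{equation}\label{K2}
\K[\rho]\ge\frac{N\,\kappa}{N-1}\,\I[\rho]+\frac{4N-1}{2\,(N+1)\,(N+2)}\iint|q|^2\,.
\end{equation}
\end{proposition}
%---------------------------------------------------------------------
\begin{proof} We first reduce $\K[\rho]$ to the four numbers above, and then choose two parameters.

\step{Trace-free decomposition} We have $\sum_jB_{jj}=\Delta\rho-q$ and $\tau=\Delta\rho-q+Z$. Expanding both sides shows that
\begin{align*}
|B|^2+\frac{|Z|^2}{N-d}-\frac{|\tau|^2}N&=|H^0-Q^0|^2+\omega\,|Y-q|^2\,,\\
\scal BQ-\frac{\scal\tau q}N&=\scal{H^0-Q^0}{Q^0}+\omega\,\scal{Y-q}q\,.
\end{align*}
The Gram matrix $\big(\scal{X_j}{X_k}\big)_{j,k}$ is nonnegative, so~\eqref{CD} gives
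\[
\Ric_W(X,X)\ge\kappa\,|X|^2+\frac{|Z|^2}{N-d}\,.
\]
After integration in $s$, identities~\eqref{Id:second} and~\eqref{Id:first} therefore yield
\[
\frac{N-1}N\iint|\tau|^2\ge\kappa\,\I[\rho]+\mathsf h-2\,\mathsf z+\mathsf q+\mathsf c\quad\mbox{and}\quad\iint\scal\tau q=-\,2\,\beta\,(\mathsf z-\mathsf q)\,.
\]
Let $\theta>0$ be such that $\theta\,\frac{N-1}N\le1$. We use the first relation on a fraction $\theta\,\frac{N-1}N$ of $\iint|\tau|^2$, and Lemma~\ref{Lem:spectral} on the rest. This gives
\begin{equation}\label{Ktheta}
\K[\rho]\ge\Big(\lambda_1-\theta\,\big(\tfrac{N-1}N\,\lambda_1-\kappa\big)\Big)\,\I[\rho]+\mathcal R\,,
\end{equation}
where
\[
\mathcal R:=\theta\,\mathsf h-2\,(\theta+\beta)\,\mathsf z+(\theta+2\,\beta)\,\mathsf q+\theta\,\mathsf c\,.
\]

\step{The remainder} For any $\eta\in[0,1]$, Lemma~\ref{Lem:tracefree} and Young's inequality give
\[
\theta\,\mathsf h-2\,(\theta+\beta)\,\mathsf z\ge-\,\frac{(\theta+\beta)^2}\theta\,\Big(\big(1-\frac\eta4\big)\,\mathsf q+\frac\eta{4\,\beta}\,\mathsf c\Big)\,.
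\]
Consequently,
\[
\theta\,\mathcal R\ge\Big(\frac\eta4\,(\theta+\beta)^2-\beta^2\Big)\,\mathsf q+\Big(\theta^2-\frac\eta{4\,\beta}\,(\theta+\beta)^2\Big)\,\mathsf c\,.
\]
The two coefficients are equal if
\[
\eta=\eta(\theta):=\frac{4\,\beta\,(\theta^2+\beta^2)}{(1+\beta)\,(\theta+\beta)^2}\,.
\]
Provided that $\eta(\theta)\le1$, we deduce from~\eqref{Id:qc} that
\begin{equation}\label{Remainder}
\mathcal R\ge\frac{\beta\,(\theta^2-\beta)}{\theta\,(1+\beta)}\,\frac{N-1}N\iint|q|^2\,.
\end{equation}

\step{Choice of $\theta$} If $\theta=\sqrt\beta<1$, then $\eta(\theta)=4\,\theta^2/(1+\theta)^2<1$. Hence $\mathcal R\ge0$ and~\eqref{Ktheta} gives~\eqref{K1}. If $N>1$ and $\theta=N/(N-1)$, then
\[
1-\eta(\theta)=\frac{(4N-1)\,(N-1)}{(N+1)\,(2N+1)^2}>0\,.
\]
The coefficient of $\I[\rho]$ in~\eqref{Ktheta} is now $N\kappa/(N-1)$, and the coefficient in~\eqref{Remainder} is
\[
\frac\beta{1+\beta}\,\Big(1-\frac\beta{\theta^2}\Big)=\frac N{2\,(N+1)}\,\Big(1-\frac{(N-1)^2}{N\,(N+2)}\Big)=\frac{4N-1}{2\,(N+1)\,(N+2)}\,.
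\]
This proves~\eqref{K2}.
\end{proof}

\subsection{The quartic term}

The remainder in~\eqref{K2} controls the square of the Fisher information, uniformly in $n$.
%---------------------------------------------------------------------
\begin{lemma}\label{Lem:quartic} For any $\rho\in C^\infty(M,\mathcal P_n)$, we have $\I[\rho]^2\le3\,\tr\bar\rho\,\iint|q|^2$.
\end{lemma}
%---------------------------------------------------------------------
\begin{proof} Let $U:=\rho^2R$. Since $\int_0^\infty x^4\,(x+s)^{-4}\,ds=x/3$, we have $\iint|U|^2=\frac13\tr\bar\rho$. At a given point, let $\rho_a$ be the eigenvalues of $\rho$ and let $u_a:=\rho_a/(\rho_a+s)$. In a basis of eigenvectors,
\[
\scal qU=\sum_{j,a,b}\frac{|(X_j)_{ab}|^2}{(\rho_a+s)\,(\rho_b+s)}\,\frac{u_a^2+u_b^2}2\ge\sum_{j,a,b}\frac{|(X_j)_{ab}|^2}{(\rho_a+s)\,(\rho_b+s)}\,\frac{u_a^2+u_a\,u_b+u_b^2}3\,.
\]
Differentiating $\Lambda(r\rho_a,r\rho_b)=\Lambda(\rho_a,\rho_b)/r$ twice at $r=1$ shows that
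\[
\int_0^\infty\frac{u_a^2+u_a\,u_b+u_b^2}{(\rho_a+s)\,(\rho_b+s)}\,ds=\Lambda(\rho_a,\rho_b)\,.
\]
Hence $\iint\scal qU\ge\frac13\,\I[\rho]$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal constants and stability results}\label{Sec:Proofs}

\subsection{Manifolds}

It remains to integrate the estimates of Section~\ref{Sec:Carre} in time.

\begin{proof}[Proof of Theorem~\ref{Thm:CD}] We write $\E$ and $\I$ for $\E[\rho_t]$ and $\I[\rho_t]$. Let $\alpha_0$ be the right-hand side of~\eqref{Ineq:gap}. By~\eqref{Flow},~\eqref{K} and~\eqref{K1}, the function $\I-2\,\alpha_0\,\E$ is nonincreasing and tends to $0$. It is therefore nonnegative at $t=0$, which proves~\eqref{Ineq:gap}.

Assume now that $\kappa>0$, $N>1$ and $\tr\bar\rho=1$. By~\eqref{K2} and Lemma~\ref{Lem:quartic},
\[
\I'\le-\,2\,\alpha\,\I-\delta_N\,\I^2=(2\,\alpha+\delta_N\,\I)\,\E'\,.
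\]
Thus $\log(2\,\alpha+\delta_N\,\I)-\delta_N\,\E$ is nonincreasing, with limit $\log(2\,\alpha)$. At $t=0$ this is~\eqref{Ineq:improved}. Since $\E$ and $\I$ are homogeneous of degree one, it follows that $\alpha_c(M)\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:sphere} and~\ref{Thm:stability}] The circle was treated in Section~\ref{Sec:Circle}. If $d\ge2$, the sphere satisfies~\eqref{CD} with $N=d$ and $\kappa=d-1$, so that $\alpha=d=\lambda_1$. The first inequality of Theorem~\ref{Thm:stability} follows from~\eqref{Ineq:improved} and $e^x\ge1+x+x^2/2$ for $x\ge0$. The second one is the quantum Pinsker inequality $\E[\rho]\ge\frac12\,\big(\int_{\S^d}\|\rho-\bar\rho\|_1\,d\mu\big)^2$, see~\cite{OP}. It applies because $\E[\rho]$ is the relative entropy of the states $\rho$ and $\bar\rho$ on the algebra of bounded matrix-valued functions. The equality case in Theorem~\ref{Thm:sphere} follows.
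\end{proof}

\subsection{Lindblad equations}

Let $G$ be a connected Lie group of dimension $d$, not necessarily compact, with a bi-invariant metric such that $\Ric\ge\kappa\,g$. Let $\pi:G\to\mathrm U(n)$ be a representation and let $(\xi_j)$ be an orthonormal basis of the Lie algebra. We write $d\pi(\xi_j)=\mathrm i\,J_j$ and
\[
\LL_\pi\rho:=-\sum_{j=1}^d\,[J_j,[J_j,\rho]]\,.
\]
The kernel of $\LL_\pi$ is the commutant $\mathcal N$ of $\pi(G)$. Let $\mathsf E$ be the orthogonal projection onto~$\mathcal N$ for the Hilbert--Schmidt product. We assume that $\LL_\pi\neq0$ and denote by $\lambda$ the first positive eigenvalue of $-\LL_\pi$. It can be much larger than the spectral gap of $G$, which is zero if $G=\R$.
%---------------------------------------------------------------------
\begin{theorem}\label{Thm:Lindblad} With $\alpha:=\lambda-\sqrt{\frac d{d+2}}\,\big(\frac{d-1}d\,\lambda-\kappa\big)$, any density matrix $\rho$ satisfies
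\[
\mathrm D\big(e^{t\LL_\pi}\rho\,\|\,\mathsf E\rho\big)\le e^{-2\alpha t}\,\mathrm D(\rho\,\|\,\mathsf E\rho)\quad\forall\,t\ge0\,.
\]
\end{theorem}
%---------------------------------------------------------------------
\begin{proof} Since $\mathcal N$ is a $*$-algebra, we have $\mathrm D(\rho\,\|\,\mathsf E\rho)=\tr(\rho\log\rho)-\tr(\mathsf E\rho\log\mathsf E\rho)$. By continuity, we may assume that $\rho\in\mathcal P_n$. We lift $\rho$ to the function $x\mapsto\pi(x)\,\rho\,\pi(x)^*$ on $G$, and call functions of this form equivariant. The right-invariant vector field generated by $\xi_j$ acts on them as $\mathrm i\,[J_j,\cdot\,]$, and so $\Delta$ acts as $\LL_\pi$. As the metric is bi-invariant, $\LL_\pi$ commutes with conjugation by $\pi(x)$. Hence the lift of $\rho_t:=e^{t\LL_\pi}\rho$ solves the heat equation. We now repeat the proof of~\eqref{K1} with $N=d$, replacing the integral over $M$ by the value at the identity of $G$.

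\step{Integrations by parts} Left translations are isometries, and they act on equivariant functions by constant unitary conjugations. Therefore $|X|^2$ is constant. Likewise, for any equivariant $U$, the vector field with components $\scal U{X_j}$ is left-invariant. It is then a Killing field, so its divergence vanishes. These two facts replace the only uses of the divergence theorem in Appendix~\ref{App:Identities}. Lemma~\ref{Lem:identities} thus holds pointwise, for equivariant $U$.

\step{The spectral estimate} In the proof of Lemma~\ref{Lem:spectral}, we minimize $\tr\big(\log(\Gamma\sigma\Gamma^*)\big)^2$ over invertible $\Gamma\in\mathcal N$. This preserves equivariance. At a minimizer, $\tr(Vw)=0$ for all Hermitian $V\in\mathcal N$, that is, $\mathsf Ew=0$. Hence
\[
\lambda\,\tr w^2\le-\tr(w\,\LL_\pi w)=\sum_j\tr(\partial_jw)^2\,,
\]
which replaces~\eqref{Poincare}. The rest of that proof gives $|\tau|^2\ge\lambda\,|X|^2$.

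\step{Conclusion} All other steps leading to~\eqref{K1} are pointwise on $G$. The Fisher information $\I=-\tr(\LL_\pi\rho_t\log\rho_t)=-\frac d{dt}\mathrm D(\rho_t\,\|\,\mathsf E\rho)$ therefore satisfies $\I'\le-\,2\,\alpha\,\I$. Since $\rho_t\to\mathsf E\rho$, an integration over $(t,\infty)$ gives $\I\ge2\,\alpha\,\mathrm D(\rho_t\,\|\,\mathsf E\rho)$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:dephasing}] We apply Theorem~\ref{Thm:Lindblad} with $G=\R$, $\kappa=0$ and $\pi(x)=e^{\mathrm ixJ}$, for which $\alpha=\lambda$. To see that the rate is optimal, take $\rho=(\mathrm{Id}+\varepsilon\,U)/n$, where $U\neq0$ is Hermitian and $[J,[J,U]]=\lambda\,U$, and let $\varepsilon\to0$.
\end{proof}

As another example, let $J_1$, $J_2$, $J_3$ be the components of the total spin of any number of qubits. Then $d=3$, $\kappa=1/2$ and $\lambda=2$. The complete constant lies between $2-\frac56\sqrt{3/5}>1.35$ and $2$, whereas curvature alone gives $1/2$.

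%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Products, interpolation inequalities and concentration}\label{App:Consequences}

Complete inequalities tensorize~\cite{GJL}: one has $\alpha_c(M_1\times M_2)=\min\{\alpha_c(M_1),\alpha_c(M_2)\}$. By Theorem~\ref{Thm:sphere} and scaling, $\alpha_c=\lambda_1$ on any product of round spheres. In particular, $\alpha_c=1$ on the torus $(\R/2\pi\mathbb Z)^d$ for any $d\ge1$.

For a smooth function $\Phi$ on $(0,\infty)$, let
\[
\E_\Phi[\rho]:=\iM{\tr\Phi(\rho)}-\tr\Phi(\bar\rho)\,,\quad\I_\Phi[\rho]:=\iM{\tr\big(\nabla\rho\cdot\nabla\Phi'(\rho)\big)}\,.
\]
%---------------------------------------------------------------------
\begin{corollary}\label{Cor:GN} Let $\Phi''(x)=x^{r-2}$, with $r\in[1,2]$ if $d\ge2$ and $r\in[0,2]$ if $d=1$. Then $\I_\Phi[\rho]\ge2\,d\,\E_\Phi[\rho]$ for any $n\ge1$ and any $\rho\in C^\infty(\S^d,\mathcal P_n)$.
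\end{corollary}
%---------------------------------------------------------------------
\noindent For $n=1$, $r=2/p$ and $\rho=F^p$, these are the Gagliardo--Nirenberg inequalities considered in~\cite{BDS}, so the constant is optimal. Our argument does not cover $p>2$ if $d\ge2$.
\begin{proof} The cases $r=0$, $1$ and $2$ are Proposition~\ref{Prop:circle}, Theorem~\ref{Thm:sphere} and the Poincar\'e inequality. Both sides are linear in $\Phi$ and vanish if $\Phi$ is affine. Theorem~\ref{Thm:sphere} applied to $\rho+s$ is the inequality for $\Phi''(x)=(x+s)^{-1}$. If $d=1$, Proposition~\ref{Prop:circle} applied to $\rho+s$ is the inequality for $\Phi''(x)=(x+s)^{-2}$. We conclude by superposition, since $x^{r-2}$ is a positive multiple of $\int_0^\infty s^{r-2}\,(x+s)^{-1}\,ds$ if $1<r<2$, and of $\int_0^\infty s^{r-1}\,(x+s)^{-2}\,ds$ if $0<r<1$.
\end{proof}

The next estimate was obtained by Huang and Tropp in~\cite{HT} with $d-1$ in place of~$d$. The passage from~\eqref{CLS} to concentration is known. It is a matrix version of the argument of Otto and Villani~\cite{OV}, for which we refer to~\cite{GJL,Ercan}. We give the short proof in order to keep track of the constant.
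%---------------------------------------------------------------------
\begin{corollary}\label{Cor:concentration} Let $d\ge1$ and let $F$ be a smooth function on $\S^d$ with values in Hermitian matrices of size $n$. If $\int_{\S^d}F\,d\mu=0$ and $\sum_j(\partial_jF)^2\le v\,\mathrm{Id}$, then
\[
\int_{\S^d}\tr e^F\,d\mu\le n\,e^{\frac v{2d}}\,.
\]
\end{corollary}
%---------------------------------------------------------------------
\begin{proof} Let $m:=\int_{\S^d}\tr e^F\,d\mu$ and $\rho:=e^F/m$. In a basis of eigenvectors of $\rho_t$, the Cauchy--Schwarz inequality and the lower bound in~\eqref{Means} give
\[
\Big(\int_{\S^d}\tr(\nabla F\cdot\nabla\rho_t)\,d\mu\Big)^2\le\I[\rho_t]\,\sum_j\int_{\S^d}\tr\big(\rho_t\,(\partial_jF)^2\big)\,d\mu\le v\,\I[\rho_t]\,.
\]
By Theorem~\ref{Thm:sphere}, $\sqrt\I\le-\,\E'/\sqrt{2\,d\,\E}$ along the flow, as long as $\E>0$. Integrating in time, we obtain $\int_{\S^d}\tr(\rho F)\,d\mu\le\sqrt{2\,v\,\E[\rho]/d}$. Since $-\tr(\bar\rho\log\bar\rho)\le\log n$, we conclude that
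\[
\log\frac mn\le\int_{\S^d}\tr(\rho F)\,d\mu-\E[\rho]\le\sqrt{\frac{2\,v\,\E[\rho]}d}-\E[\rho]\le\frac v{2\,d}\,.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\emph{Carr\'e du champ} identities for matrix-valued functions}\label{App:Identities}

This appendix contains the proof of Lemma~\ref{Lem:identities}. The parameter $s$ is fixed. On tensors, $D$ is combined with the Levi-Civita connection of $M$. We compute at the center of normal coordinates and sum over repeated indices.

\subsection{Algebraic rules}

From $\partial_jR=-\,RX_jR$ and the cyclicity of the trace, we obtain the Leibniz rules
\begin{equation}\label{Leibniz}
\partial_j\scal UV=\scal{D_jU}V+\scal U{D_jV}\,,\quad D_j(U\circ V)=(D_jU)\circ V+U\circ(D_jV)\,.
\end{equation}
Indeed, each term coming from a derivative of $R$ is shared equally between the two neighbouring factors. By definition,
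\[
D_jX_k=B_{jk}=B_{kj}\quad\mbox{and}\quad\tau=D_jX_j-(\partial_jW)\,X_j\,.
\]
For a function $U$, the second rule in~\eqref{Leibniz} gives
\[
D_jD_kU=\partial_j\partial_kU-X_j\circ\partial_kU-X_k\circ\partial_jU-B_{jk}\circ U+X_k\circ(X_j\circ U)\,.
\]
Exchanging $j$ and $k$, we find
\begin{equation}\label{Curvature}
D_jD_kU-D_kD_jU=X_k\circ(X_j\circ U)-X_j\circ(X_k\circ U)\,.
\end{equation}

\subsection{Integral identities}

By~\eqref{Leibniz}, the vector field with components $\scal U{X_j}$ has divergence $\scal{DU}X+\scal U\tau$ with respect to $\mu$. This proves~\eqref{Id:parts}.

Taking $U=q$, we have $D_jq=2\,B_{jk}\circ X_k$, so that
\[
\scal{Dq}X=2\,\scal{B_{jk}}{X_j\circ X_k}=2\,\scal BQ\,.
\]
Thus~\eqref{Id:first} follows from~\eqref{Id:parts}.

Next, the symmetry of $B$, the Ricci identity on $M$ and~\eqref{Curvature} give
\[
D_jD_jX_k=D_jD_kX_j=D_kD_jX_j+\Ric_{kj}\,X_j+X_k\circ q-X_j\circ Q_{jk}\,.
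\]
The scalar product of the last two terms with $X_k$ is $|q|^2-|Q|^2$, which equals $|C|^2$ by~\eqref{Id:QC}. We also have
\begin{align*}
\tfrac12\,\LL|X|^2&=|B|^2+\scal{D_jD_jX_k}{X_k}-(\partial_jW)\,\scal{B_{jk}}{X_k}\,,\\
D_k\tau&=D_kD_jX_j-(\mathrm{Hess}\,W)_{jk}\,X_j-(\partial_jW)\,B_{jk}\,.
\end{align*}
Together, these relations give
\[
\tfrac12\,\LL|X|^2=|B|^2+|C|^2+\Ric_W(X,X)+\scal{D\tau}X\,.
\]
We integrate and apply~\eqref{Id:parts} with $U=\tau$ to obtain~\eqref{Id:second}.

Finally, assume that $\partial_t\rho=\LL\rho$ and let $U:=\LL\rho=\tau+q$. Since $\partial_tR=-\,RUR$, we have
\[
\partial_t|X|^2=2\,\scal{\partial_jU-U\circ X_j}{X_j}=2\,\scal{DU}X\,,
\]
and~\eqref{Id:time} follows from~\eqref{Id:parts}. This completes the proof of Lemma~\ref{Lem:identities}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
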